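# Many-shell limit and fragmentation of Dirac fermions in the Einstein-Dirac system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multishell model of the spherically symmetric Einstein-Dirac system in the limit of many shells. Earlier solutions of this model are numerical and contain at most four shells. We consider $N$ filled nodeless shells, holding $N_{\rm f}=N(N+1)$ fermions, at any fixed redshift parameter $T_0>1$. We prove that solutions exist for all large $N$ and that each of their limits consists of finitely many concentric thin spheres, possibly with smooth layers of circular orbits. The fermions gather on one sphere if and only if $T_0\le T_*\simeq2.255$, an explicit algebraic number. In this range we obtain the mass, the radius and all eigenvalues in closed form. Just above $T_*$ the shells of highest angular momentum detach as a smooth layer, and the number of spheres diverges as $T_0\to\infty$. For the single-shell model, the same proof confirms the conjecture that the fermion density tends to a sum of delta functions, with $T_*\simeq2.721$.

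## I. Introduction

The Einstein-Dirac system describes fermions that are bound by their own gravitational field. Finster *et al.* [1] found its two-fermion solitons numerically, and their existence near the Newtonian limit was proved in [2,3]. For nonrelativistic states with several angular momenta, existence was recently proved in [4].

Leith *et al.* [5] placed many fermions in one shell of high angular momentum. They observed that the density breaks into peaks at high redshift, and suggested that it becomes a series of delta functions as the fermion number tends to infinity. Andréasson and Blomqvist [6] extended the computation to 180 fermions and recorded this suggestion as an open question. A similar narrowing was found numerically for $\ell$-boson stars [7].

Two occupied shells were studied in [8]. Iwasawa and Sawado [9] then filled the shells $j=\frac12,\dots,N-\frac12$ and solved the equations numerically for $N\le4$. They found shell fragmentation and proposed that, for many fermions, the multishell solutions lie lower in energy than the single-shell ones. Larger $N$ was left as an open problem.

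In this paper we determine the behavior of both models as $N\to\infty$, at every central redshift. Theorem 1 gives the structure of the limit. Theorem 2 gives the exact redshift at which fragmentation begins, and Theorem 3 describes the first fragment. The pieces of the limit are classical objects: Einstein's clusters of circular orbits [10] and thin spheres of counter-rotating particles [11,12]. Thin spheres are also known as limits of Vlasov matter [13]. Our contribution is to prove that the Dirac solitons converge to such configurations and to find which configurations they select.

Section II gives the equations. Section III derives uniform bounds and the limit equations. Section IV describes the limit solutions and their energies, and Sec. V treats fragmentation. Section VI contains a summary. Existence is proved in the Appendix.

## II. Einstein-Dirac system

We set $\hbar=c=1$ and use the metric $\mathrm{diag}(-T^{-2},A^{-1},r^2,r^2\sin^2\vartheta)$. The $n$th shell holds $2n$ fermions of mass $m$ with $j=n-\frac12$. The equations are [1,5,9]

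$$\sqrt A\,\alpha_n'=\frac nr\alpha_n-(\omega_nT+m)\beta_n,\qquad \sqrt A\,\beta_n'=(\omega_nT-m)\alpha_n-\frac nr\beta_n,\tag{1}$$

$$rA'=1-A-8\pi Gr^2\rho,\qquad 2rA\,T'/T=A-1-8\pi Gr^2P_r,\tag{2}$$

with the normalization $\int_0^\infty(\alpha_n^2+\beta_n^2)TA^{-1/2}dr=1$ and the sources

$$\begin{aligned}4\pi r^2\rho&=\sum_n2n\,\omega_nT^2(\alpha_n^2+\beta_n^2),\qquad 4\pi r^3P_\perp=\sum_n2n^2T\alpha_n\beta_n,\\ 4\pi r^2(\rho-P_r-2P_\perp)&=\sum_n2n\,mT(\alpha_n^2-\beta_n^2).\end{aligned}\tag{3}$$

Reference [9] prints the centrifugal coefficient as $n/4\pi r$. We use the standard form of the equations, which agrees with the expansion $\alpha_n\propto r^n$ given there.

In the *multishell model*, $n=1,\dots,N$ and $N_{\rm f}=N(N+1)$. In the *single-shell model*, only $n=N$ is occupied and $N_{\rm f}=2N$.

By a *nodeless soliton* we mean a solution that is regular at the origin, has $A,T\to1$ at infinity, and satisfies
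$$A>0,\quad T'\le0,\quad 0<\omega_n<m,\quad\alpha_n>0,\quad\beta_n\ge0\qquad(r>0).$$
We fix $T_0=T(0)>1$. As in [9], the coupling $Gm^2$ is then one of the unknowns.

From now on, lengths are measured in units of $N/m$, and

$$h=\frac1N,\quad L_n=\frac nN,\quad E_n=\frac{\omega_n}m,\quad w_n=\frac{2n}{N_{\rm f}},\quad g=\frac{Gm^2N_{\rm f}}N.\tag{4}$$

We introduce the isotropic radius $\xi$ by $r=\xi\psi^2$, $dr/\sqrt A=\psi^2d\xi$ and $\psi(\infty)=1$. We put $a=1/T$, $\chi=a\psi$ and $k=\psi^2/a$. With primes now denoting $d/d\xi$, Eq. (1) becomes

$$h\alpha_n'=\frac{L_n}\xi\alpha_n-k(E_n+a)\beta_n,\qquad h\beta_n'=k(E_n-a)\alpha_n-\frac{L_n}\xi\beta_n.\tag{5}$$

Each $d\nu_n=k(\alpha_n^2+\beta_n^2)d\xi$ is a probability measure. Define

$$\begin{aligned}e_n&=E_nk(\alpha_n^2+\beta_n^2),&\sigma_n&=k[(E_n-a)\alpha_n^2+(E_n+a)\beta_n^2],\\ \tau_n&=2L_n\alpha_n\beta_n/\xi,&p_n&=\sigma_n-\tau_n.\end{aligned}\tag{6}$$

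We write $\nu,e,\sigma,\tau,p$ for the sums with weights $w_n$. Up to a common factor, $e$, $p$ and $\tau$ are $\rho$, $P_r$ and $2P_\perp$. The Einstein equations read

$$(\xi^2\psi')'=-\frac{ge}{2\chi},\qquad(\xi^2\chi')'=\frac{g(e+2\sigma)}{2\psi},\tag{7}$$

$$y^2+2yz-1=\frac{2gp}{\chi\psi},\qquad y:=1+\frac{2\xi\psi'}\psi,\quad z:=\frac{\xi a'}a,\tag{8}$$

and $A=y^2$.

For one shell we drop the index and put $\tan\theta=\beta/\alpha$. Differentiation using (5) gives

$$h\theta'=k(E-a\cos2\theta)-(L/\xi)\sin2\theta,\tag{9}$$

$$h(\alpha\beta)'d\xi=(E\cos2\theta-a)\,d\nu,\qquad \frac h2(\alpha^2-\beta^2)'d\xi=\Big(\frac L{k\xi}-E\sin2\theta\Big)d\nu,\tag{10}$$

$$p'=-\frac{a'}ae+\frac{2\psi'}\psi\sigma+\frac\tau\xi.\tag{11}$$

Equation (11) also holds for the weighted sums.

## III. Analytical method

### A. Uniform bounds

In this subsection, $c$ and $C$ are positive constants that depend only on $T_0$. We call a pair of continuous functions $(\psi,\chi)$ *admissible* if $\psi$ is nonincreasing, $\chi$ is nondecreasing, both tend to 1, and $\psi(0)=T_0\chi(0)$. Then $a$ is nondecreasing and
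$$1\le\psi\le T_0,\qquad T_0^{-1}\le a\le\chi\le1,\qquad1\le k\le T_0^3.$$
A *nodeless state* is a regular normalized solution of (5) with $0<E<1$ and $0\le\theta<\pi/2$.

**Lemma 1.** *A nodeless state in an admissible metric satisfies:*

(a) $\sigma\ge0$ *and* $E\ge1/T_0$;

(b) $E-a(\xi)\le C/\xi^2$;

(c) $\nu([\xi,\infty))\le\exp[-2\delta(\xi-\xi_0)/h]$ *whenever* $a(\xi_0)-E\ge\delta>0$;

(d) $\int\xi^{-2}d\nu\le C/L^2$ *and* $\int(\alpha'^2+\beta'^2)d\xi\le C/h^2$.

*Proof.* (a) Suppose that $E-a\cos2\theta<0$ at some point. By (9), $\theta$ decreases there, so $a\cos2\theta$ increases as long as $\theta\ge0$. Hence $\theta'$ stays below a negative constant until $\theta$ becomes negative, a contradiction. Letting $\xi\to0$ gives $E\ge a(0)$.

(b) Let $\delta=E-a(\xi)>0$ and $\zeta=\tan\theta$. On $[\xi/2,\xi]$ we have $h\zeta'\ge\delta+E\zeta^2-4L\zeta/\xi$. If $\sqrt{\delta E}>2\pi L/\xi$, this gives $2h\zeta'\ge\delta+E\zeta^2$. Then $\zeta$ diverges within a distance $\pi h/\sqrt{\delta E}<\xi/2$, since $h\le L$. Hence $\delta E\le4\pi^2L^2/\xi^2$.

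(c) Let $I(\xi)=\nu([\xi,\infty))$. For $\xi\ge\xi_0$, integration of the first identity in (10) gives $\delta I\le h\alpha\beta\le-hI'/2$.

(d) By (5) and an integration by parts,
$$h^2\int\Big[\alpha'^2+\beta'^2+\frac{n(n-1)\alpha^2+n(n+1)\beta^2}{\xi^2}\Big]d\xi=\int k^2[(E+a)^2\beta^2+(E-a)^2\alpha^2]d\xi\le C.$$
By Hardy's inequality, the left side is at least $h^2(n-\frac12)^2\int(\alpha^2+\beta^2)\xi^{-2}d\xi$, and $h(n-\frac12)\ge L/2$. ∎

The proof of (a) uses only that $a$ is nondecreasing and $k$ has a positive lower bound. By (7), the metric of every nodeless soliton is therefore admissible.

To serve the existence proof as well, we integrate (7) with a cutoff $1\le\Lambda\le\infty$:

$$\psi=1+gU\Big[\frac e{2\chi}\Big],\quad\chi=1-gU\Big[\frac{e+2\sigma}{2\psi}\Big],\quad U[\phi](\xi)=\int_0^\infty\frac{\phi(\xi')\,d\xi'}{\max\{\xi,\min(\xi',\Lambda)\}}.\tag{12}$$

Solitons correspond to $\Lambda=\infty$. The condition $\psi(0)=T_0\chi(0)$ becomes

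$$T_0-1=g\,U\Big[\frac e{2\chi}+T_0\frac{e+2\sigma}{2\psi}\Big](0).\tag{13}$$

Both sources in (12) lie between $c\,d\nu/d\xi$ and $C\,d\nu/d\xi$. In both models $\sum w_nL_n^{-3/2}\le4$, so Lemma 1(d) and (12) give

$$\int\xi^{-3/2}d\nu\le C,\qquad|\psi'|+|\chi'|\le Cg\min(\xi^{-1/2},\xi^{-2}).\tag{14}$$

**Lemma 2.** *Let an admissible metric and its nodeless states satisfy (12) with $\Lambda\ge\Lambda_0(T_0)$. Then*

$$c\le g\le C,\qquad\psi\ge1+c/\xi\ \ (\xi\ge C),\qquad\nu_n([\xi,\infty))\le\exp[-c(\xi-C)/h].\tag{15}$$

*Proof.* Equations (13) and (14) give $g\ge c$.

For the upper bound, note that $\sigma_n=2k(E_n-a)\alpha_n^2-h(\alpha_n\beta_n)'$. Also $E_n-a\le\min(1,C/\xi^2)\le C/\xi$. Hence $\int\xi\sigma\,d\xi\le C$. We multiply (11) by $\xi^2$ and integrate. Since $\psi'\le0$ and $\sigma,\tau\ge0$,
$$\int\xi^2\frac{a'}a\,e\,d\xi\le\int\xi(2p+\tau)\,d\xi\le2\int\xi\sigma\,d\xi\le C.$$
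By (12), $\xi^2a'/a\ge-\xi^2\psi'/\psi\ge(g/2T_0)\int_0^\xi e$. Thus $g(\int e)^2\le C$. As $\int e\ge1/T_0$, we obtain $g\le C$.

Now (13) gives $\int d\nu/\min(\xi,\Lambda)\ge c$. By (14) and Hölder's inequality, $\nu([0,\Lambda_0])\ge c$ for a suitable $\Lambda_0$. This yields the bound on $\psi$. Since $a\le1/\psi$, Lemma 1(b) at one large radius gives $E_n\le1-c$. Finally, $a\ge1-C/\xi$ by (12), so Lemma 1(c) applies. ∎

### B. Limit equations

Consider nodeless solitons with fixed $T_0$ and $N\to\infty$. By (14) and (15), we can pass to a subsequence along which $g$ converges to a positive number and $\psi,\chi$ converge uniformly. We can also arrange that $\sum w_n\delta_{L_n^2}\otimes\nu_n$ converges weakly to a probability measure $\Pi$ in $(s,\xi)\in[0,1]\times(0,C]$. The variable $s$ is uniformly distributed in the multishell model and equals 1 in the single-shell model.

We keep the same letters for the limit fields and define

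$$\gamma=\sqrt{1+s/r^2},\qquad v^2=1-\gamma^{-2},\qquad V_s=a\gamma,\qquad E(s)=\inf V_s\le1.\tag{16}$$

Thus $V_s$ is the effective potential of a particle with squared angular momentum $s$.

**Lemma 3.** *If $n=n(N)$ and $L_n^2\to s$, then $E_n\to E(s)$. If also $s>0$ and $\nu_n\to\bar\nu$, then $\bar\nu$ is carried by the global minima of $V_s$, and both $\sigma_nd\xi$ and $\tau_nd\xi$ tend to $E(s)v^2\bar\nu$.*

*Proof.* Let $E$ be a limit point of $E_n$. If $E>V_s$ somewhere, then (9) bounds $h\theta'$ below by a positive constant on a fixed interval. This is impossible for small $h$, so $E\le E(s)$. For $s=0$, Lemma 1(a) gives equality.

Let $s>0$. Then the $\nu_n$ are tight, so we may assume $\nu_n\to\bar\nu$. The left sides of (10) tend to zero as distributions. Therefore
$$\cos2\theta\,\nu_n\to\frac aE\,\bar\nu,\qquad\sin2\theta\,\nu_n\to\frac{a\sqrt s}{rE}\,\bar\nu.$$
Since $(\cos2\theta,\sin2\theta)$ is a unit vector, $V_s\le E$ holds $\bar\nu$-almost everywhere. Hence $V_s=E=E(s)$ there. Substitution in (6) gives the last claim. ∎

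The choice of $n(N)$ was arbitrary, so these limits are uniform for $L_n^2\ge s_0>0$. The other shells have total weight at most $s_0+o(1)$. Consequently $e\,d\xi$ and $\sigma\,d\xi$ tend to the radial marginals of $E(s)\Pi$ and $E(s)v^2\Pi$, and $p\to0$ weakly.

The monotone functions $\xi^2\psi'$ and $\xi^2\chi'$ converge outside a countable set. Thus (7) holds for the limit measures, and (8) becomes $y^2+2yz=1$ for all one-sided limits. Equivalently, $(y+z)^2=1+z^2$. The function $y+z$ starts at 1, and by (7) it jumps only upward, so it never changes sign. Hence $y=\sqrt{1+z^2}-z$ is bounded away from zero, and $r$ is a valid coordinate in the limit.

Define $M(r)$ by $y^2=1-2x$ with $x=M/r$. Then

$$z=\frac xy,\qquad\frac{d\ln a}{d\ln r}=\frac x{1-2x},\tag{17}$$

and the Arnowitt-Deser-Misner mass satisfies $M_{\rm ADM}/(mN_{\rm f})\to M(\infty)/g$.

The fermions are radially ordered by angular momentum. Indeed, let $r_1,r_2$ minimize $V_{s_1},V_{s_2}$, where $0<s_1<s_2$. The two minimum conditions show that, from $r_1$ to $r_2$, the quantity $a^2/r^2$ does not increase and $a^2$ does not decrease. Hence $r_1\le r_2$.

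Let $f(r)$ be the fraction of fermions inside $r$, and let $S\subset(0,\infty)$ be the support of $df$. The ordering gives $s=f$ in the multishell model. We write $ds=\varepsilon\,df$, where $\varepsilon=1$ for the multishell model and $\varepsilon=0$ for the single-shell model.

We call a jump of $f$ a *sphere*. By (7), the jumps of $y$ and $z$ at a sphere of radius $R$ are found by integrating

$$\frac{dy}{df}=-\frac{g\gamma}R,\qquad\frac{dz}{df}=\frac{g\gamma(1+v^2)}R.\tag{18}$$

We use (18) to define $y$ and $z$ at intermediate values of $f$. With this convention, (7) yields

$$dM=gy\gamma\,df,\qquad\frac{aM}y=g\int_0^fE(s)(1+v^2)\,df.\tag{19}$$

The first relation follows by differentiating $M=-2\xi^2\psi'(\psi+\xi\psi')$. The second is the integral of $(\xi^2\psi^2a')'=g(e+\sigma)$.

Finally, let $q=z-yv^2$. This is $y\,d\ln V_s/d\ln r$ at fixed $s$. Each $r\in S$ minimizes $V_s$ for $s=s(r\pm)$, so

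$$q(r-)\le0\le q(r+)\qquad(r\in S).\tag{20}$$

These one-sided values of $q$ have the sign of $rM-s(1-3x)$.

## IV. Analytical results

### A. Model solutions

We call an open interval contained in $S$ a *layer*. A *gap* is an empty interval with both ends in $S$.

**Theorem 1.** *Fix $T_0>1$. In both models, nodeless solitons exist for all large $N$. Every sequence of them with $N\to\infty$ has a subsequence that converges as in Sec. III B. Every limit consists of finitely many spheres and layers, and its innermost part is a sphere. Layers have a smooth density and satisfy $r>6M(r)$. In the single-shell model there are no layers, so the limit density is a finite sum of delta functions.*

*Proof.* Existence is shown in the Appendix. We derive the structure in six steps.

*(i) Spheres.* Inside a sphere, (18) gives

$$\frac d{df}(y^2+2yz)=-\frac{2g\gamma}Rq,\qquad\frac{dq}{df}=\frac D{R^2\gamma^4},\qquad D:=gr\gamma^5(1+2v^2)-\varepsilon y.\tag{21}$$

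Since $y^2+2yz=1$ on both sides, we have $\int\gamma q\,df=0$. The function $D$ is positive for $\varepsilon=0$ and strictly increasing for $\varepsilon=1$. So $q$ starts at $q(R-)\le0$, possibly decreases, and then increases. Its weighted mean vanishes, and therefore $q(R+)>0$. By (20), there is no matter immediately outside a sphere.

*(ii) Gaps.* In a gap $(r_1,r_2)$, both $M$ and $s$ are positive constants. Here $V_s^2$ is proportional to $F(u)=(1-2Mu)(1+su^2)$, with $u=1/r$. Both ends are global minima, so
$$F(u)-F(u_1)=2Ms(u_1-u)(u-u_2)(u-u_3),\qquad u_1+u_2+u_3=\frac1{2M}.$$
With $\Delta=u_1-u_2>0$, this gives

$$q(r_1+)=\frac{su_1\Delta}{2y\gamma^2}(6Mu_1-1-2M\Delta),\qquad-q(r_2-)=\frac{su_2\Delta}{2y\gamma^2}(6Mu_2-1+2M\Delta),\tag{22}$$

where $y$ and $\gamma$ are evaluated at the respective end.

The second bracket is nonnegative by (20), and the first exceeds it by $2M\Delta$. Thus $q(r_1+)>0$, so every gap begins at a sphere, and $x(r_1+)>1/6$. Moreover, $q(r_2-)=0$ implies $x(r_2-)<1/6$.

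*(iii) The sign of $D$.* For one-sided values at a point of $S$, we claim that

$$q=0\ \text{ and }\ x\ge1/6\quad\Longrightarrow\quad D>0.\tag{23}$$

Only $\varepsilon=1$ needs a proof. When $q=0$, we have
$$x=y^2v^2,\qquad1+2v^2=y^{-2},\qquad\gamma^2=\frac{y^2}{1-3x}.$$
Since $E(s)$ is nondecreasing and $v<1$, Eq. (19) gives $M<2gsy\gamma$ for $s>0$. Using $s=r^2\gamma^2v^2$, we find

$$gr>\frac y{2\gamma^3},\qquad D>\frac{y(6x-1)}{2(1-3x)}.\tag{24}$$

This proves (23).

*(iv) Layers.* Suppose that a layer $(r_a,r_b)$ begins at the outer end of a gap. By (i), $[r_a,r_b)$ contains no sphere, so $q=0$ there. By (ii), $x(r_a)<1/6$. Differentiating $q=0$ with the help of (19) gives

$$D\,df=-r\gamma^4y^{-3}x(1-6x)\,dr.\tag{25}$$

Hence $D\le0$ as long as $x<1/6$, which is impossible for $\varepsilon=0$. For $\varepsilon=1$, (23) and continuity show that $x$ stays below $1/6$, also in the limit $r\uparrow r_b$.

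If $D$ vanished at a point of $[r_a,r_b)$, then (25) would give $dr=o(df)$ there. At fixed $r$, $D$ increases with $f$ at a positive rate, so it would become positive. Therefore $D<0$, and (25) is a regular differential equation with a smooth solution.

*(v) The inner edge.* Suppose that $r_0=\inf S\ge0$ is not a sphere. Let $r\downarrow r_0$ within $S$, so that $f\to0$. From $a\gamma\le1$ we get $\gamma\le T_0$ and $f\le s\le T_0^2r^2$. Hence $M\le gT_0f$ and $x\le gT_0^2\sqrt f\to0$.

The condition $q(r+)\ge0$ reads $rM\ge s(1-3x)$, which fails if $s=1$. If $s=f$, it first gives $r_0>0$. Then $M/f\to g$, and it gives $gr_0\ge1$. The condition $q(r-)\le0$ and (19) now imply
$$1-\frac{3M}r\ge\frac{rM}f\ge gr\sqrt{1-\frac{2M}{r_0}}\ge1-\frac{2M}{r_0}.$$
This is false for $r<3r_0/2$. Thus the innermost part is a sphere.

*(vi) Finiteness.* Every gap begins at a sphere, so it remains to show that the spheres cannot accumulate. Suppose that $r_*$ is their smallest accumulation point. Below $r_*$, the set $S$ is a locally finite union of spheres and of layers as in (iv).

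Suppose first that only finitely many spheres lie below $r_*$. Then they accumulate from above, so $r_*$ is not a sphere, by (i). Hence $q(r_*)=0$, and $x(r_*)\ge1/6$ by (ii). But a gap or a layer ends at $r_*$, and either gives $x(r_*)<1/6$. This is a contradiction.

There must therefore be consecutive spheres $R_j\uparrow r_*$. Then $q(r_*-)=0$ and $x(r_*-)\ge1/6$. By (23), $D$ has a positive lower bound just below $r_*$, so there are no layers there. In the following estimates, the constants may depend on the limit solution.

Let $\mu_j$ be the jump of $f$ at $R_j$, and put $q_j^\pm=q(R_j\pm)$. By (21), $q_j^+-q_j^-\asymp\mu_j$. The trapezoidal rule applied to $\int\gamma q\,df=0$ gives $q_j^++q_j^-=O(\mu_j^2)$. Thus
$$|q_j^-|\asymp\mu_j,\qquad q_j^+/|q_j^-|=1+O(\mu_j).$$

Let $\Delta_j=1/R_j-1/R_{j+1}$, and let $\kappa_j$ be the second bracket of (22) for the gap ending at $R_j$. Then $\mu_j\asymp\Delta_{j-1}\kappa_j$. The first bracket for the next gap is therefore at most
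$$\kappa_j+C\mu_j\le\kappa_j(1+C\Delta_{j-1}).$$
The factor $su/2y\gamma^2$ changes across the sphere by a relative amount $O(\mu_j)$. Comparing the expressions (22) for $q_j^+$ and $q_j^-$, we obtain
$$\Delta_j\ge\frac{\Delta_{j-1}}{1+C\Delta_{j-1}}.$$
So $1/\Delta_j$ grows at most linearly, and $\sum\Delta_j=\infty$. This contradicts $\sum\Delta_j\le1/r_0$. ∎

For nodeless solitons, the last sentence of Theorem 1 answers the question of [5,6].

### B. Energies and eigenvalues

The matter energy used in [9] is $\mathcal E=mN_{\rm f}\sum w_nE_n\int a\,d\nu_n$. It lies between $mN_{\rm f}/T_0^2$ and $mN_{\rm f}$. Lemmas 1 and 2 therefore give, at any fixed $T_0$ and with $G=1$,

$$\begin{aligned}m,\ \omega_n&\asymp N_{\rm f}^{-1/4},&\mathcal E&\asymp N_{\rm f}^{3/4}&&\text{(multishell)},\\ m,\ \omega_N&\asymp1,&\mathcal E&\asymp N_{\rm f}&&\text{(single shell)}.\end{aligned}\tag{26}$$

At equal $T_0$ and equal, large $N_{\rm f}$, the multishell energy and eigenvalues are thus the lower ones, as anticipated in [9]. The two solutions being compared have different values of $m$.

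We next compute the innermost sphere. Let $\overline{v^2}$ be the mean of $v^2$ over a sphere with weight $\gamma\,df$. Since $z=(1/y-y)/2$ on either side, Eq. (18) gives

$$\frac1{y(R-)\,y(R+)}=1+2\overline{v^2}<3.\tag{27}$$

For the innermost sphere, $y(R-)=1$. Put $t=1/y(R+)$, and let $\Gamma$ be the largest value of $\gamma$ on this sphere.

In the multishell model, $df=2R^2\gamma\,d\gamma$ with $1\le\gamma\le\Gamma$. Writing $B=\Gamma^2+\Gamma+1$, we find $\overline{v^2}=1-3/B$ and $1-1/t=\frac23gR(\Gamma^3-1)$. In the single-shell model, $\gamma=\Gamma$ throughout. Hence

$$t=3-\frac6B,\quad gR=\frac{\Gamma+2}{B(B-2)}\quad\text{(multishell)};\qquad t=3-\frac2{\Gamma^2}\quad\text{(single shell)}.\tag{28}$$

Suppose that this sphere carries all the fermions. Then $t=T_0$, $R=(\Gamma^2-1)^{-1/2}$ and $M=R(1-T_0^{-2})/2$. For the multishell model this gives

$$\begin{gathered}B=\frac6{3-T_0},\qquad\Gamma=\frac{\sqrt{4B-3}-1}2,\qquad Gm^2N\to\frac{(\Gamma+2)\sqrt{\Gamma^2-1}}{B(B-2)},\\ \frac{M_{\rm ADM}}{mN_{\rm f}}\to\frac{2B(2B-3)}{9(\Gamma+1)(B-2)},\qquad\frac{\omega_n}m=\frac1{T_0}\sqrt{1+(\Gamma^2-1)\frac{n^2}{N^2}}+o(1).\end{gathered}\tag{29}$$

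By Lemma 3, the last error is uniform in $n$. For the single-shell model we obtain the classical counter-rotating sphere, with

$$Gm^2\to\frac{(3-T_0)\sqrt{T_0-1}}{2\sqrt2\,T_0},\qquad\frac{M_{\rm ADM}}{mN_{\rm f}}\to\frac{T_0+1}{T_0\sqrt{2(3-T_0)}},\qquad\frac{\omega_N}m\to\frac1{T_0}\sqrt{\frac2{3-T_0}}.\tag{30}$$

The next section determines exactly when (29) and (30) apply.

## V. Further analysis: shell fragmentation

### A. Critical redshift

For the multishell model, let $\eta_*\simeq1.2017$ be the largest real root of

$$\begin{aligned}\Phi_1(\eta)={}&33\eta^9+462\eta^8+2570\eta^7+6828\eta^6+7179\eta^5\\&-3762\eta^4-14670\eta^3-10152\eta^2-1863\eta+162,\end{aligned}\tag{31}$$

and put $T_*=3-6/(\eta_*^2+3\eta_*+3)\simeq2.255$. For the single-shell model, let $T_*\simeq2.721$ be the largest real root of

$$\Phi_0(t)=4t^4-8t^3-12t^2+8t+9.\tag{32}$$

**Theorem 2.** *If $1<T_0\le T_*$, every sequence of nodeless solitons with $N\to\infty$ converges to a single sphere, and (29) or (30) holds. If $T_0>T_*$, every limit has at least two parts separated by vacuum.*

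*Proof.* Put $b=\Gamma^2-1$ and $w=R/r$. In the vacuum outside the innermost sphere,

$$F(1/r)-F(1/R)=\frac{1-w}{t^2}\,Q(w),\qquad Q(w)=(t^2-1)(1+bw^2)-b(1+w).\tag{33}$$

Since $q(R+)>0$, we have $Q(1)>0$. The minimum of $Q$ is at $w=1/[2(t^2-1)]$. If $t^2\le3/2$, it follows that $Q>0$ on $(0,1)$. If $t^2>3/2$, the minimum lies in $(0,1)$, and the minimum value has the sign opposite to
$$b(4t^2-3)-4(t^2-1)^2=\begin{cases}(\Gamma-1)\,\Phi_1(\Gamma-1)/B^4&\text{(multishell)},\\(t-1)\,\Phi_0(t)/(3-t)&\text{(single shell)}.\end{cases}$$

By Descartes' rule, each polynomial has at most two positive roots. We have $\Phi_1(0)>0>\Phi_1(0.1)$ and $\Phi_0(1)>0>\Phi_0(1.1)$, so the smaller roots lie in the range $t^2<3/2$. The larger roots are located by $\Phi_1(1.2)<0<\Phi_1(1.21)$ and $\Phi_0(2.72)<0<\Phi_0(2.73)$.

On $(0,1)$, therefore, $Q$ is positive for $t<T_*$, has a double zero for $t=T_*$, and takes negative values for $t>T_*$.

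If the limit is a single sphere, then $T_0=t$. Since $R$ is a global minimum of $V_1$, we have $Q\ge0$, and so $T_0\le T_*$.

If there is further matter, the first gap ends at a zero of $Q$, so $t\ge T_*$. The extra mass increases the redshift. Indeed, with $M_1=M(R+)$, Eq. (17) gives

$$\ln\frac{T_0}t\ge\int_R^\infty\frac{M(r)-M_1}{r^2}\,dr>0.\tag{34}$$

Hence $T_0>T_*$. For $T_0\le T_*$ the limit is thus unique, and the whole sequence converges. ∎

This identifies the cause of fragmentation. A nodeless state must occupy the *global* minimum of its effective potential. At $T_0=T_*$, the fermions of highest angular momentum have the same energy on the sphere as on the stable circular orbit outside it. Beyond $T_*$, some of them must move outward.

Equation (29) now gives the multishell phase diagram for $T_0\le T_*$. On this branch, $Gm^2N$ reaches about $0.356$ near $T_0=1.36$, where $\sqrt G\,M_{\rm ADM}\simeq0.57N_{\rm f}^{3/4}$.

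The limit of $M_{\rm ADM}/mN_{\rm f}$ exceeds 1 exactly when $4\eta^3+15\eta^2+9\eta>9$, with $\eta=\Gamma-1$. This happens above $T_0\simeq1.747$. The solitons therefore become heavier than $N_{\rm f}$ free fermions at rest before they fragment, so the ordering (26) does not by itself make them ground states.

### B. The first fragment

**Theorem 3.** *In the multishell model there is $\delta>0$ such that the limit is unique for $T_*<T_0<T_*+\delta$. It consists of a sphere with $t=T_*$ and one detached layer, which carries the highest angular momenta.*

*Proof.* The limit equations do not contain $g$ when written in the variables $gr$, $gM$ and $g^2f$. Let $T_0\downarrow T_*$. Since $T_*\le t<T_0$, the values of these variables at the end $r_a$ of the first gap tend to those at the double zero of $Q$. There $q=0$, and $1.2<\eta_*<1.21$ gives
$$x=\frac1{4T_*^2}<0.05,\qquad gr=2(T_*^2-1)\,gR<0.72.$$
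It follows that
$$\frac Dy=\frac{gr(1-2x)}{(1-3x)^{5/2}}-1<-0.02.$$

Suppose that a second sphere, of radius $R_2$, occurs for values of $T_0$ arbitrarily close to $T_*$. It lies at $r_a$ or at the end of a layer. In both cases $D(R_2-)\le0$, so $gR_2<1$. By (34), $g[M(R_2+)-M_1]\to0$.

Since $y>1/3$ by (27) and step (iv), Eq. (19) shows that the increase of $g^2f$ between $r_a-$ and $R_2+$ tends to zero. By (25), so does $g(R_2-r_a)$. Then $D<0$ throughout the second sphere, which contradicts $q(R_2-)\le0<q(R_2+)$.

The outer matter is therefore a single layer. It begins with $q=0$, that is, at a double zero of $Q$, and so $t=T_*$. Equations (19) and (25) determine the layer up to the choice of its outer end. By (17), $T_0$ increases strictly as that end moves outward. Finally, the condition $f=1$ at the end fixes $g$. ∎

This agrees qualitatively with the outward motion of the highest shell observed in [9].

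### C. Number of spheres

Suppose that a limit has $K$ spheres. In each vacuum region, $a$ is proportional to $y$. By (27), $a$ grows by a factor less than 3 across the vacuum that follows a sphere. If the exterior vacuum follows a layer, the factor is less than $\sqrt{3/2}$, because $x<1/6$.

In a layer, $d\ln a/d\ln r<1/4$. By (24) and $D<0$, all layers lie in $1/4<gr<1$. Together they contribute a factor at most $\sqrt2$. The product of all these factors is $T_0$, so

$$K>\log_3T_0-\tfrac12.\tag{35}$$

The number of fragments thus grows without bound with the redshift.

## VI. Summary and outlook

We have determined the many-fermion limit of the multishell and single-shell models at every central redshift. The radial pressure tends weakly to zero, and the fermions arrange themselves on finitely many spheres and layers. Fragmentation begins at an explicit algebraic redshift $T_*$, below which the solution is known in closed form. The multishell energy scales as $N_{\rm f}^{3/4}$, compared with $N_{\rm f}$ for a single shell.

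Several questions remain. We have no convergence rate, so $T_*$ is not a quantitative prediction for $N\le4$. Above $T_*$, apart from the range of Theorem 3, we have not shown that $T_0$ determines the limit uniquely. The monotonicity of $T$ is part of our definition of a nodeless soliton. It holds for the solutions constructed below, but we have not excluded other solutions. Stability and states with radial nodes also lie outside this work.

## Appendix: Existence of the solutions

Fix $T_0>1$ and $N$, in either model.

*The linear problem.* Consider an admissible metric with $a\le1-c/\xi$ at large $\xi$, for some $c>0$. We show that it has exactly one nodeless state for each $n$.

The regular solution $\alpha\sim\xi^n$, $\beta=O(\xi^{n+1})$ depends continuously on $E\in[a(0),1)$. Let $I_+$ be the set of $E$ for which $\theta$ exceeds $\pi/2$ somewhere. Let $I_-$ be the set for which $\theta$ becomes negative. Both sets are open.

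They are also disjoint. The angle can cross $\pi/2$ only upward. If instead $\beta$ becomes negative first, the identity
$$h(\xi^n\beta)'=\xi^nk(E-a)\alpha$$
shows that $a>E$ there, and $\beta<0<\alpha$ persists from then on.

The same identity gives $a(0)\in I_-$. The proof of Lemma 1(b), applied at a radius where $1-a>C/\xi^2$, shows that $I_+$ contains all $E$ close to 1. Hence some $E$ lies in neither set.

For this $E$ we have $0\le\theta<\pi/2$, and $h\theta'=E-\cos2\theta+o(1)$ at infinity. Since $E-\cos2\theta$ is increasing in $\theta$, the angle can remain in this range only if $\cos2\theta\to E$. Then $\frac h2[\ln(\alpha^2+\beta^2)]'\to-\sqrt{1-E^2}$, so the solution is normalizable. It is unique because two nodeless states cannot be orthogonal.

The state depends continuously on the metric. Let the metrics converge uniformly, with a common bound $a\le1-c/\xi$ at large $\xi$. Lemma 1(b) keeps $E$ away from 1. Parts (c) and (d) then give compactness in $L^2$, and uniqueness identifies the limit. By (d), the potentials $U$ in (12) converge uniformly.

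*The fixed point.* Let $\Lambda<\infty$. Let $X$ be the closed convex set of admissible pairs with $\psi\ge1+c_0/\max(\xi,\Lambda)$. Given a pair in $X$, we take its nodeless states, define $g$ by (13), and define a new pair by the right sides of (12).

The new pair is admissible. Lemma 1 gives $c\le g\le C\Lambda$, with constants independent of $c_0$. So for small $c_0$, the set $X$ is nonempty and is mapped into itself. The map is continuous, and its image is relatively compact by the derivative bound (14). Schauder's theorem gives a fixed point.

The bounds (14) and (15) are uniform in $\Lambda$. Letting $\Lambda\to\infty$ along a subsequence, we obtain a solution of (5) and (7). Since $e,\sigma=O(\xi^2)$, it is regular at the origin.

*The constraint.* Equation (8) states that
$$Z=\xi(\chi\psi)'+2\xi^2\chi'\psi'-gp$$
vanishes. Equations (7) and (11) give $(\xi Z)'=0$, and $\xi Z\to0$ at the origin. Hence (8) holds.

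*The radial coordinate.* It remains to show that $y>0$ for large $N$. Section III used only the isotropic equations, so it applies to the solutions just constructed.

Suppose that $y(\xi_N)\le0$ along a sequence $N\to\infty$. By (14), a subsequence of $\xi_N$ tends to some $\xi_\infty\in(0,\infty)$. Since $-\xi^2\psi'$ is nondecreasing, the limit would have $y(\xi_\infty+)\le0$. This contradicts Sec. III B. For large $N$, therefore, $r$ is a global coordinate, $A=y^2>0$, and the solution is a nodeless soliton. ∎
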